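\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\acc}{\mathsf{A}}
\newcommand{\rej}{\mathsf{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\opt}{\textnormal{\textsc{Opt-Policy}}}
\newcommand{\optic}{\textnormal{\textsc{Opt-Policy-IC}}}
\newcommand{\optx}{\textnormal{\textsc{Opt-XPolicy}}}

\title{The Hardness of Handling Imitative Follower Deception:\\
A Short Proof with Two Follower Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Stackelberg leader who does not know the follower's type can commit to a menu
of outcomes, one for each type the follower may imitate. Gan et al.\ (2019)
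proved that the best menu is NP-hard to approximate within a factor almost
linear in the number of types, even when the follower has three actions. We give
a simpler proof. It uses one follower type who never cooperates: the menu must
offer this type an outcome, every other type can claim that outcome, and this
single entry of the menu determines an independent set. One game settles the
problem both with and without incentive compatibility, and a small modification
settles it for mixed policies. The follower needs only two actions, which is the
fewest possible.
\end{abstract}

\section{Introduction}
\label{sec:intro}

To choose a good commitment in a Stackelberg game, the leader needs to know the
follower's payoffs. If she infers them from his behavior, he may profit from
behaving as if they were different. \citet{gan2019} call this \emph{imitative
follower deception}. In their model the leader announces a \emph{policy}, which
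assigns an outcome to every type in a finite set $\Theta$, and the follower then
imitates whichever type serves him best.

Their main theorem says that, unless P = NP, no polynomial-time algorithm
approximates the optimal policy to a ratio of $1/(|\Theta|-1)^{1-\epsilon}$,
even with three follower actions. They prove corresponding bounds for policies
subject to \emph{incentive compatibility} (IC) and for \emph{mixed} policies
(Theorems~2, 3 and~7 of their arXiv version), and they give nearly matching
$1/|\Theta|$-approximation algorithms.

Their main reduction turns a graph $G=(V,E)$ into a game with $2|V|+1$ leader
actions, and encodes an independent set by giving every node its own outcome. To
recover an independent set from a policy, the proof compares the outcomes of
adjacent nodes and excludes the possible rows of the payoff matrix in turn. The
IC bound requires a second game, and the mixed bound a further case analysis. We
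show that it is enough to look at \emph{one} outcome of the policy.

\subsection{Our Contribution}

Section~\ref{sec:example} shows the idea on a graph with one edge, and
Section~\ref{sec:model} recalls the model.

In Section~\ref{sec:complexity}, we prove the main theorem and its IC version by
a single reduction. The game has $|V|$ leader actions and two follower actions.
Each direction of the reduction takes a few lines, with no case analysis over
the leader's actions. The statement also improves: the follower has two actions
instead of three, and no type has probability zero.

In Section~\ref{sec:mixed}, we obtain the bound for mixed policies, again with
two follower actions. The only external result that our proofs use is the
inapproximability of maximum independent set, which is also the starting point
of the original proofs.

\subsection{Related Work}

The encoding of a graph that we use is not new. \citet{letchford2009} reduce
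independent set to Bayesian Stackelberg games, in which the leader plays a
single mixed strategy, using one leader action and one two-action follower type
per node. \citet[Section~8]{cheng2015} use a similar system of linear
inequalities for mixture selection. Our functions $f_v$ are a variant of these
constructions. Such a game is not by itself hard for policies, since the leader
can serve each type separately. Our contribution is the observation that one
additional type takes this freedom away.

The closest work is \citet{gan2019}. Their main reduction also has an additional
type with a dominant action, but it plays the opposite role: the leader wants
the others to imitate it. We borrow that device, together with their extra
leader action $a_0$, in Section~\ref{sec:mixed}. \citet{gan2022} later gave an
independent-set reduction for IC menus in a model where a follower who
misreports remains free to choose his action. \citet{birmpas2021} study the
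follower's side of the problem, when he may fake an arbitrary payoff matrix.

\section{A Motivating Example}
\label{sec:example}

The leader has actions $1$ and $2$. The follower either \emph{accepts} or
\emph{rejects}, and the leader wants him to accept. Accepting pays him $0$.
Against a mixed strategy $(y_1,y_2)$, rejecting pays
\[
\tfrac13-y_1+y_2 \ \text{ to type } \theta_1,
\qquad
\tfrac13-y_2+y_1 \ \text{ to type } \theta_2 .
\]
These two payoffs have a positive sum, so no single strategy makes both types
accept. A policy does: play $1$ against $\theta_1$ and $2$ against $\theta_2$.
Every outcome on this menu is an acceptance, so imitation cannot hurt the
leader.

Now add a type $\theta_*$ who always prefers to reject. The menu must contain an
outcome for $\theta_*$, consisting of some strategy $(y_1,y_2)$ and a rejection.
At least one of $\theta_1$ and $\theta_2$ obtains a positive payoff by imitating
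$\theta_*$, so that type will not accept, whatever else the menu offers. The
leader is back to choosing a single strategy.

\section{The Model}
\label{sec:model}

\subsection{Stackelberg Games with Imitative Follower Deception}

We use the model of \citet{gan2019}. The leader has a payoff matrix
$u^L\in[0,1]^{m\times n}$. The follower has type $\theta\in\Theta$ with
probability $\pi_\theta$, and his payoff matrix is then
$u^F_\theta\in\mathbb{R}^{m\times n}$. Payoffs extend linearly to the leader's
mixed strategies $\x$. An \emph{outcome} is a pair $\langle\x,j\rangle$, where
$j$ is a follower action. It is \emph{valid for $\theta$} if $j$ maximizes
$u^F_\theta(\x,\cdot)$. The game has two steps.
\begin{enumerate}
\item The leader announces a policy $\sigma=\{o^\theta\}_{\theta\in\Theta}$, in
which each outcome $o^\theta$ is valid for $\theta$.
\item A follower of type $\theta$ reports a type $\hat\theta$ that maximizes
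$u^F_\theta(o^{\hat\theta})$, and the outcome $o^{\hat\theta}$ is played.
\end{enumerate}
The leader's utility is
$U^L(\sigma)=\sum_\theta\pi_\theta\,u^L(o^{\hat\theta})$, and {\opt} is the
problem of maximizing it. A $\rho$-approximation algorithm returns a policy
whose utility is at least $\rho$ times the optimum. The model resolves ties
between reports in the leader's favor; our proofs work however these ties are
resolved.

\subsection{Incentive Compatibility (IC)}

A policy is IC if $u^F_\theta(o^\theta)\ge u^F_\theta(o^\beta)$ for all
$\theta,\beta\in\Theta$. The problem {\optic} is to maximize $U^L$ over IC
policies.

\section{Hardness of Approximating the Optimal Policy}
\label{sec:complexity}

Let $\alpha(G)$ be the maximum size of an independent set in a graph $G=(V,E)$,
and let $\N(v)$ be the set of neighbors of a node $v$. We use the following
result of \citet{zuckerman2007}, which derandomizes that of \citet{hastad1999}:
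\emph{unless P = NP, there is no constant $\epsilon>0$ for which a
polynomial-time algorithm always finds an independent set of size at least
$\alpha(G)/|V|^{1-\epsilon}$.} The same holds for
$\alpha(G)/(c\,|V|^{1-\epsilon})$ with any constant $c>0$, because
$c\,|V|^{1-\epsilon}\le|V|^{1-\epsilon/2}$ for large graphs, and small graphs
can be solved exhaustively. We assume $\epsilon<1$ throughout, since a larger
$\epsilon$ only demands more of an algorithm.

\begin{theorem}
\label{thm:main}
Fix $\epsilon>0$. Unless P = NP, neither {\opt} nor {\optic} has a
polynomial-time $1/|\Theta|^{1-\epsilon}$-approximation algorithm. This holds
even when the follower has two actions and the prior is uniform.
\end{theorem}

\begin{proof}
Given $G=(V,E)$, take equally likely types
$\Theta=\{\theta_*\}\cup\{\theta_v:v\in V\}$. The leader's actions are the nodes
of $G$. The follower can accept ($\acc$) or reject ($\rej$). The leader gets $1$
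from $\acc$ and $0$ from $\rej$. Every type gets $0$ from $\acc$. From $\rej$,
type $\theta_*$ gets $1$, and type $\theta_v$ gets
\begin{equation}
\label{eq:f}
f_v(\x)=\frac{1}{|\Theta|}-x_v+\sum_{w\in\N(v)}x_w
\end{equation}
when the leader plays $\x$. Figure~\ref{fig:payoffs} shows the matrices. These
functions have two properties.
\begin{itemize}
\item[(i)] \emph{For every $\y\ge0$, the set $\{v:f_v(\y)\le0\}$ is
independent.} Indeed, $f_v(\y)\le0$ forces $y_v>y_w$ for every neighbor $w$ of
$v$, and two adjacent nodes cannot both have this property.
\item[(ii)] \emph{If $\y$ is uniform on a nonempty independent set $I$, then
$f_v(\y)<0$ for $v\in I$ and $f_v(\y)>0$ for $v\notin I$.} Indeed, $f_v(\y)$
equals $1/|\Theta|-1/|I|$ in the first case and is at least $1/|\Theta|$ in the
second.
\end{itemize}

Let $\y$ be uniform on a maximum independent set. Prescribe to every type the
strategy $\y$ together with that type's best response to $\y$. This policy is
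IC, since a false report cannot change $\y$. By (ii), exactly $\alpha(G)$ types
accept, so its utility is $\alpha(G)/|\Theta|$.

Conversely, let $\sigma$ be any policy. Type $\theta_*$ strictly prefers $\rej$,
so $o^{\theta_*}=\langle\y,\rej\rangle$ for some $\y$. By reporting $\theta_*$,
type $\theta_*$ obtains $1$ and type $\theta_v$ obtains $f_v(\y)$, whereas every
outcome with action $\acc$ pays them $0$. Hence only the types $\theta_v$ with
$v\in I:=\{v:f_v(\y)\le0\}$ can end up accepting. So
$U^L(\sigma)\le|I|/|\Theta|$, and $I$ is independent by (i).

Both problems therefore have optimum $\alpha(G)/|\Theta|$. From a
$1/|\Theta|^{1-\epsilon}$-approximate policy for either one, we read off an
independent set $I$ with
$|I|\ge\alpha(G)/|\Theta|^{1-\epsilon}\ge\alpha(G)/(2|V|^{1-\epsilon})$. This
cannot be done in polynomial time unless P = NP.
\end{proof}

\begin{figure}[t]
\centering
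\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|c|c|}
\multicolumn{1}{r}{} & \multicolumn{1}{c}{$\acc$} & \multicolumn{1}{c}{$\rej$}\\
\cline{2-3}
$v$ & $0$ & $1/|\Theta|-1$\\ \cline{2-3}
$w\in\N(v)$ & $0$ & $1/|\Theta|+1$\\ \cline{2-3}
\emph{other rows} & $0$ & $1/|\Theta|$\\ \cline{2-3}
\multicolumn{1}{r}{} & \multicolumn{2}{c}{\emph{type} $\theta_v$}
\end{tabular}
\hspace{8mm}
\begin{tabular}{r|c|c|}
\multicolumn{1}{r}{} & \multicolumn{1}{c}{$\acc$} & \multicolumn{1}{c}{$\rej$}\\
\cline{2-3}
\emph{all rows} & $0$ & $1$\\ \cline{2-3}
\multicolumn{1}{r}{} & \multicolumn{2}{c}{\emph{type} $\theta_*$}
\end{tabular}
\hspace{8mm}
\begin{tabular}{r|c|c|}
\multicolumn{1}{r}{} & \multicolumn{1}{c}{$\acc$} & \multicolumn{1}{c}{$\rej$}\\
\cline{2-3}
\emph{all rows} & $1$ & $0$\\ \cline{2-3}
\multicolumn{1}{r}{} & \multicolumn{2}{c}{\emph{leader}}
\end{tabular}
\caption{The game in the proof of Theorem~\ref{thm:main}.}
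\label{fig:payoffs}
\end{figure}

\paragraph{Remarks}
(a) Theorem~\ref{thm:main} contains Theorems~2 and~3 of \citet{gan2019}. A
$1/(|\Theta|-1)^{1-\epsilon}$-approximation is in particular a
$1/|\Theta|^{1-\epsilon}$-approximation. If exactly three follower actions are
wanted, add one that always pays every type $-2$. It is strictly dominated, so
it occurs in no valid outcome.

(b) Two actions are the fewest possible. If the follower has one action, it is
optimal, and IC, to prescribe the leader's best row to every type.

\section{Generalization to Mixed Policies}
\label{sec:mixed}

A \emph{mixed policy} assigns to each $\theta$ a \emph{mixture}, that is, a
distribution over outcomes valid for $\theta$. The follower chooses his report
to maximize his expected payoff, and an outcome is then drawn from the mixture
for that report. The problem of finding an optimal mixed policy, without IC, is
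{\optx}.

The game has to change here, because the leader can now compensate a type for
accepting by occasionally giving him a lucrative rejection. We prevent this by
making each mixture use only one follower action, following \citet{gan2019}.
Once again a single entry of the policy determines the independent set.

\begin{theorem}
\label{thm:mixed}
Fix $\epsilon>0$. Unless P = NP, {\optx} has no polynomial-time
$1/|\Theta|^{1-\epsilon}$-approximation algorithm. This holds even when the
follower has two actions and the prior is uniform.
\end{theorem}

\begin{proof}
Keep the types and the prior from the proof of Theorem~\ref{thm:main}. Give the
leader one more action $a_0$, and write $x_0$ for its probability. She still
gets $1$ from $\acc$ and $0$ from $\rej$. Type $\theta_*$ now gets $1$ from
$\acc$ and $0$ from $\rej$. Type $\theta_v$ gets $x_0-1$ from $\acc$ and
$f_v(\x)$ from $\rej$, with $f_v$ as in~\eqref{eq:f}. Properties (i) and (ii)
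are unaffected. Since
\[
f_v(\x)>-x_v\ge x_0-1,
\]
every outcome valid for $\theta_v$ has action $\rej$, while every outcome valid
for $\theta_*$ has action $\acc$. So the leader's utility is the fraction of
types that report $\theta_*$.

Let $\y$ be uniform on a maximum independent set. Prescribe
$\langle a_0,\acc\rangle$ for $\theta_*$ and $\langle\y,\rej\rangle$ for every
other type. Type $\theta_*$ reports truthfully, and type $\theta_v$ chooses
between payoffs $0$ and $f_v(\y)$. By (ii), the leader obtains
$(1+\alpha(G))/|\Theta|$.

Conversely, let $\sigma$ be any mixed policy. Fix any node $z$, and let $\y$ be
the mean of the leader strategies in the mixture for $\theta_z$. Type $\theta_v$
obtains $f_v(\y)$ by reporting $\theta_z$, because $f_v$ is affine, and at most
$0$ by reporting $\theta_*$. Hence he can report $\theta_*$ only if
$v\in I:=\{v:f_v(\y)\le0\}$. So $U^L(\sigma)\le(1+|I|)/|\Theta|$, and $I$ is
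independent by (i).

If $\sigma$ is $1/|\Theta|^{1-\epsilon}$-approximate, then
$1+|I|\ge\alpha(G)/|\Theta|^{1-\epsilon}$. The larger of $I$ and $\{z\}$ is then
an independent set of size at least
$(1+|I|)/2\ge\alpha(G)/(4|V|^{1-\epsilon})$. Such a set cannot be found in
polynomial time unless P = NP.
\end{proof}

By Remark~(a), which applies unchanged, Theorem~\ref{thm:mixed} contains
Theorem~7 of \citet{gan2019}.

\section{Conclusion}
\label{sec:conclusion}

All three inapproximability theorems for imitative follower deception follow
from one observation: any outcome that the leader must offer to one type is
available to every type. A single compulsory rejection therefore makes her
problem as hard as choosing one mixed strategy against all the types at once.
Together with the $1/|\Theta|$-approximation algorithms of \citet{gan2019}, the
proofs show that the best achievable ratio is essentially $1/|\Theta|$ as soon
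as the follower has two actions.

\end{document}
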